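\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\scri{\mathscr I}\def\R{\mathbb R}\def\C{\mathbb C}\def\p{\partial}\def\eps{\varepsilon}
\def\cK{\mathcal K}\def\cS{\mathcal S}\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cN{\mathcal N}
\def\cW{\mathcal W}\def\cC{\mathcal C}\def\cU{\mathcal U}\def\cF{\mathcal F}\def\cL{\mathcal L}
\def\tg{\tilde g}\def\hg{\hat g}\def\hh{\hat h}\def\tM{\tilde M}
\def\WF{{\rm WF}}\def\tf{{\rm tf}}\def\tr{{\rm tr}}\def\Div{{\rm div}}\def\supp{{\rm supp}}\def\Ran{{\rm Ran}}

\begin{document}
\title[The graviton vacuum on asymptotically flat spacetimes]{The graviton vacuum on asymptotically flat spacetimes: Hadamard states and the memory obstruction}
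\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linearized gravity on Ricci-flat spacetimes with smooth null infinity and regular timelike infinity. We construct Hadamard states on the algebra of all gauge invariant observables which agree with the vacuum at null infinity above any given frequency. We prove that the frequency cutoff can be removed if and only if the background does not radiate. On a radiating background, compactly supported observables carry gravitational memory. As a result no time translation invariant state at null infinity, and no state in its Fock space, induces a regular state.
\end{abstract}
\maketitle

\section{Introduction and summary}

Hadamard states for linearized gravity were constructed by G\'erard \cite{G} on Einstein spacetimes with compact Cauchy surfaces, and recently by G\'erard, Molodyk and Wrochna \cite{GMoW} for Ricci-flat metrics on $\R^4$ which are asymptotically flat at spatial infinity. These constructions involve many choices and do not single out a vacuum. Finding Hadamard states with distinguished asymptotic properties is listed as an open problem in \cite{GMuW}. Known results concern backgrounds with many symmetries, such as de Sitter space \cite{GW} or, for Teukolsky fields, Kerr spacetimes \cite{HK}.

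For a conformally coupled scalar field on an asymptotically flat spacetime the problem is solved: the BMS invariant vacuum at null infinity pulls back to a Hadamard state \cite{Mo,DMP}. Benini, Dappiaggi and Murro \cite{BDM} applied this method to linearized gravity, but had to restrict it to the observables for which a certain gauge condition can be imposed. It has remained unclear whether a better gauge would remove the restriction.

We settle this question for the class of spacetimes used in these works, recalled in Def.~\ref{def:af}. Let $(u,\theta)\in\R\times S^2$ be Bondi coordinates on future null infinity $\scri$, and let $N$ be the news tensor of the background. Let $\cS$ be the space of smooth families $s(u)$ of trace-free symmetric tensors on $S^2$ which tend to $0$ as $u\to-\infty$ and to a limit $\Delta(s)$ as $u\to+\infty$, with remainders in $\cO(|u|^{-1})$, see Subsect.~\ref{sec:not}. One calls $\Delta(s)$ the \emph{memory} of $s$. The charge and the vacuum covariances at $\scri$ are
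\[
Q_\scri(s_1,s_2)=i\int(s_2\cdot\p_u\bar s_1-\bar s_1\cdot\p_us_2)\,du\,d\theta,\qquad
\lambda_0^\pm(s,s)=\frac1\pi\int_{\pm k>0}|k|\,\|\hat s(k)\|^2dk .
\]
Since $ik\hat s(k)\to\Delta(s)$ as $k\to0$, the integral $\lambda_0^\pm(s,s)$ is finite exactly when $\Delta(s)=0$. We denote by $(\mathcal V_P,Q)$ the phase space of linearized gravity.

\begin{theorem}\label{thm:A}
Let $(M,g)$ be a Ricci-flat spacetime with regular timelike infinity.
\begin{enumerate}
\item Every $[v]\in\mathcal V_P$ has a radiation field $s_v\in\cS$, and $Q(v_1,v_2)=Q_\scri(s_{v_1},s_{v_2})$.
\item For each $k_0>0$ there is a Hadamard state for linearized gravity on $(M,g)$ whose covariances are
\[
\frac1\pi\int_{\pm k>k_0}|k|\,\|\hat s_v(k)\|^2dk
\]
plus a term depending only on the restriction of $\widehat{\p_us_v}$ to $[-k_0,k_0]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $(M,g)$ be as above.
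\begin{enumerate}
\item If $N\equiv0$, then $\Delta(s_v)=0$ for all $v$, and the vacuum at $\scri$ induces a Hadamard state.
\item If $N\not\equiv0$, then the map $v\mapsto\Delta(s_v)$ has infinite rank. Hence the observables with finite vacuum covariance form a subspace of infinite codimension.
\item Suppose $N\not\equiv0$, and let $\omega$ be a state on the Weyl algebra of $\cS$. If $\omega$ is invariant under translations of $u$, or if its restriction to $\{\Delta=0\}$ is a density matrix in the vacuum Fock space, then the state induced by $\omega$ on linearized gravity is not regular. In particular it is not a Hadamard state.
\end{enumerate}
\end{theorem}

By Friedrich's uniqueness theorem \cite{F1}, $N\equiv0$ only if $g$ is flat. So in this class \emph{the out-vacuum of the graviton exists only in flat space}, and by time reversal the same holds for the in-vacuum. This applies to arbitrarily small perturbations of Minkowski spacetime \cite{F2,CD,Co}. The divergence occurs in the two-point function of compactly supported, gauge invariant observables, so no choice of gauge removes it.

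The theorems need no smallness, symmetry or analyticity, and no condition at spatial infinity. They do need smoothness at null and timelike infinity. We do not treat backgrounds with weaker asymptotics, or with black holes.

Several ingredients come from earlier work. The phase space at $\scri$, and the fact that data with memory lie outside its Fock space, go back to Ashtekar \cite{A,AM}; see \cite{PSW} for the consequences for scattering theory. Our gauge at $\scri$ and the local flux formula are those of Wald and Zoupas \cite{WZ}. Prop.~\ref{prop:balance} is the linearization of Christodoulou's memory law \cite{Ch}, and its relation to supertranslations is explained in \cite{SZ}. The last argument of Subsect.~\ref{sec:nogo} is a version of one due to Buchholz \cite{Bu}. The new points are the control of all observables up to timelike infinity, the Hadamard property, and the proof that local observables carry memory on every radiating background. We use no result of \cite{BDM}.

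\subsection{Description of the paper}
\subsubsection{Radiation fields}
In Sect.~\ref{sec:af} we extend retarded solutions smoothly across $\scri$ and timelike infinity $i^+$, allowing the conformal factor to vary. In Sect.~\ref{sec:gauge} we fix the gauge on $\scri$ by integrating along its generators, starting from early times. The resulting gauge transformation does not vanish at late times. It tends to a supertranslation, which produces the memory. A scaling argument shows that no charge escapes through $i^+$.

\subsubsection{Memory}
In Sect.~\ref{sec:mem} we express the memory of an observable as a pairing of its radiation field with $N$. To see that this pairing is not zero, we take a Penrose limit \cite{Pe} along a generator of $\scri$ on which $N\neq0$. The limit is flat, the rescaled news survives, and the pairing can be computed.

\subsubsection{States}
In Sect.~\ref{sec:states} we treat the memory as one additional oscillator at each angle. This changes the vacuum only at low frequencies, and gives Hadamard states. We then prove Thm.~\ref{thm:B} (3).

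\subsection{Notation}\label{sec:not}
The signature is $(-,+,+,+)$, $\eta$ is the Minkowski metric, and a dot denotes full contraction. On $S^2$ we denote by $q$, $d\theta$, $\cD_A$ and $\tf$ the round metric, its measure, its connection and the trace-free part, and by $\|\cdot\|$ the $L^2$ norm. We set $\hat s(k)=\int e^{-iku}s\,du$. We write $F\in\cO(|u|^{-m})$ if all derivatives $(u\p_u)^j\cD^\alpha F$ are $O(|u|^{-m})$. The set $\cN^\pm$ consists of the null covectors which are positive, resp.\ negative, on future timelike vectors, and $\cN=\cN^+\cup\cN^-$.

\section{Linearized gravity}\label{sec:lin}
\subsection{Phase space}
We follow \cite{FH,G}, with the metric perturbation $h$ itself as the unknown. Let $(M,g)$ be globally hyperbolic and Ricci-flat, with $\dim M=4$. Let $Ph$ be twice the linearized Einstein tensor, $I$ the trace reversal, $dX=\frac12\cL_Xg$ and $K=Id$. Let $D_2=-\Box+2\,{\rm Riem}$ be the gauge-fixed operator of \cite{G}, and $G=G_{\rm ret}-G_{\rm adv}$ its causal propagator.

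Denote by $\cK$ the space of complex, smooth, compactly supported symmetric tensors $v$ with $\Div\,v=0$. The phase space is
\[
\mathcal V_P=\cK/\Ran_{\rm c}P,\qquad Q(v_1,v_2)=i\int_M\bar v_1\cdot IGv_2 .
\]
Call a field \emph{retarded} if it is supported in $J^+(\cC)$ for some compact $\cC\subset M$. For $v\in\cK$, the field $h=IG_{\rm ret}v$ is a retarded solution of $Ph=v$. A retarded solution of $Ph=0$ equals $\cL_Xg$ with $X$ retarded. Hence, for any retarded solutions of $Ph_j=v_j$,
\begin{equation}\label{eq:Q}
Q(v_1,v_2)=i\int_M(\bar v_1\cdot h_2-\bar h_1\cdot v_2).
\end{equation}
Green's formula reads $h_2\cdot Ph_1-h_1\cdot Ph_2=\nabla_aj^a$, where (see e.g.\ \cite{WZ})
\begin{multline}\label{eq:j}
j^a=2h_2^{bc}\nabla_ch_{1\,b}^{\ a}-h_2^{bc}\nabla^ah_{1\,bc}-h_2^{ab}\nabla_b\tr h_1\\
-\tr h_2\,\nabla_bh_1^{ab}+\tr h_2\,\nabla^a\tr h_1-(1\leftrightarrow2).
\end{multline}

\subsection{Hadamard condition}
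We use the definition of \cite{G,GMoW}.
\begin{definition}\label{def:had}
A \emph{Hadamard state} is a quasi-free state on ${\rm CCR}(\mathcal V_P,Q)$ whose covariances are induced by continuous Hermitian forms $\Lambda^\pm$ on all test tensors such that:
\begin{enumerate}
\item $\Lambda^\pm(\cdot,D_2\,\cdot)=0$;
\item $\Lambda^\pm=0$ on $\cK\times\Ran_{\rm c}K$;
\item $\Lambda^\pm\ge0$ on $\cK$;
\item $\Lambda^+-\Lambda^-=Q$ on $\cK$;
\item $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$.
\end{enumerate}
\end{definition}

\subsection{Conserved test tensors}
Let $U\subset\R^4$ be bounded, open and convex, and let $H^m_{\bar U}$ be the space of $H^m$ functions supported in $\bar U$. Fix $\psi\in C_c^\infty(U)$ with integral one. The Bogovski\u\i\ operators $\beta^a$ map $H^m_{\bar U}$ continuously to $H^{m+1}_{\bar U}$ for all $m$, and $\p_a\beta^af=f-\psi\int f$, see \cite{CM}. We need the following known variant, cf.\ \cite{IMOT}.

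\begin{lemma}\label{lem:bog}
There is an operator $B$ from vector fields to symmetric tensors, continuous from $H^m_{\bar U}$ to $H^{m+1}_{\bar U}$ for all $m\geq0$, such that $\p_a(Bf)^{ab}=f^b-(F_0f)^b$. Here $F_0$ has rank at most $10$ and range in $C_c^\infty(U)$.
\end{lemma}
\begin{proof}
Set $t^{ab}=\beta^af^b$, $A^{ab}=t^{ab}-t^{ba}$, $m^{cab}=\beta^cA^{ab}$ and $S^{cab}=\frac12(m^{cab}+m^{abc}-m^{bca})$. Then $S^{cab}=-S^{acb}$ and $S^{cab}-S^{cba}=m^{cab}$. Take $(Bf)^{ab}=t^{ab}-\p_cS^{cab}-\frac12\psi\int A^{ab}$.
\end{proof}

In coordinates, and for tensor densities, the divergence is $\p_av^{ab}+(\Gamma v)^b$, where $\Gamma$ is given by the Christoffel symbols.

\begin{lemma}\label{lem:approx}
Let $g_\eps\to\eta$ smoothly near $\bar U$, and let $\cF$ be a finite dimensional space of $\eta$-conserved test tensors supported in $U$. There are linear maps $v\mapsto v_\eps$ on $\cF$, with $\supp\,v_\eps\subset\bar U$ and $v_\eps\to v$ in $C^\infty$, such that $v_\eps$ is $g_\eps$-conserved for $v$ in a subspace of codimension at most $10$.
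\end{lemma}
\begin{proof}
For small $\eps$ the operator $1+\Gamma_\eps B$ is invertible on $L^2_{\bar U}$. Its inverse preserves smoothness, because $B$ gains a derivative. The density $v_\eps=v-B(1+\Gamma_\eps B)^{-1}\Gamma_\eps v$ tends to $v$, and its divergence lies in $\Ran\,F_0$.
\end{proof}

\begin{lemma}\label{lem:proj}
There is a projection $\Pi$ of the space of test tensors onto $\cK$ which is the sum of a properly supported pseudodifferential operator and a continuous map $\mathcal E'\to C_c^\infty$.
\end{lemma}
\begin{proof}
On a coordinate ball, $\Div\circ B-1$ gains one derivative. So $\Div\circ B$ becomes invertible on $L^2_{\bar U}$ after adding a finite rank operator with smooth range, and the inverse preserves smoothness. With a locally finite partition of unity we get a continuous map $B_0$ on $C_c^\infty$ such that $1-\Div B_0=\iota\circ\pi$. Here $\pi$ is continuous with values in the space $\C^{(\mathbb N)}$ of finite sequences, and $\iota:\C^{(\mathbb N)}\to C_c^\infty$ is linear.

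Every linear map on $\C^{(\mathbb N)}$ is continuous. Choose one, $\iota'$, with $\Div\,\iota'c=\iota c$ whenever $\iota c\in\Ran_{\rm c}\Div$. Then $B_1=B_0+\iota'\pi$ is a right inverse of $\Div$ on $\Ran_{\rm c}\Div$.

The symbol of $\Div$ is surjective, so $\Div\circ E=1-R$ with $E$ pseudodifferential, $R$ smoothing and both properly supported. Since $R\,\Div=\Div(1-E\,\Div)$, the operator $\Pi=1-E\,\Div-B_1R\,\Div$ has the required properties.
\end{proof}

\section{Asymptotically flat spacetimes}\label{sec:af}
\subsection{The framework}
\begin{definition}\label{def:af}
A Ricci-flat spacetime $(M,g)$ has \emph{regular timelike infinity} if there are a globally hyperbolic spacetime $(\tM,\tg)$, a point $i^+\in\tM$ and $\Omega\in C^\infty(\tM)$ such that:
\begin{enumerate}
\item $M=I^-(i^+)$, and on $M$ we have $\Omega>0$ and $\tg=\Omega^2g$;
\item $\Omega=0$ and $d\Omega\ne0$ on $\scri=J^-(i^+)\setminus(M\cup\{i^+\})$;
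\item $\Omega=0$, $d\Omega=0$ and $\tilde\nabla\tilde\nabla\Omega=-2\tg$ at $i^+$;
\item $\Psi=\Omega^{-1}{\rm Weyl}(\tg)$ extends smoothly from $M$ to $\tM$.
\end{enumerate}
\end{definition}
The future development of any smooth hyperboloidal data close to Minkowski data is of this kind \cite{F2}. Such data occur in complete perturbations of Minkowski spacetime \cite{CD,Co}. Only the compact sets $J^+(\cC)\cap J^-(i^+)$, for compact $\cC\subset M$, enter our proofs. So it would be enough that each of them has a globally hyperbolic neighborhood.

The set $\scri$ is a smooth null hypersurface, closed in $\tM\setminus\{i^+\}$. Its generators are the past null geodesics from $i^+$. They never leave $\scri$, hence do not cross and have no conjugate points.

Let $\tilde S$ and $\tilde R$ be the Schouten tensor and scalar curvature of $\tg$, and $\mu=\frac14\tilde\Box\Omega+\frac1{24}\tilde R\Omega$. On $J^-(i^+)$ the Einstein equations give
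\begin{equation}\label{eq:conf}
\tilde\nabla_a\tilde\nabla_b\Omega=-\Omega\tilde S_{ab}+\mu\tg_{ab},\qquad
\tilde\nabla_a\mu=-\tilde S_{ab}\tilde\nabla^b\Omega,\qquad |d\Omega|^2=2\Omega\mu .
\end{equation}
The same equations hold for any other conformal factor. In normal coordinates $x$ at $i^+$ they imply
\begin{equation}\label{eq:taylor}
\tg=\eta+O(|x|^2),\qquad\Omega=-\eta(x,x)+O(|x|^4).
\end{equation}
The \emph{flat model} is $\tg=\eta$, $\Omega=-\eta(x,x)$. In it $g$ is the Minkowski metric in the coordinates $X=(-x^0,\vec x)/\Omega$.

\subsection{Bondi coordinates}
We label the point $\exp(\rho(-1,\theta))$ of $\scri$ by $(\rho,\theta)$, and write $\tilde\nabla\Omega=\alpha\p_\rho$ on $\scri$. By \eqref{eq:conf}, $\scri$ is shear-free. Its induced metric is therefore $r^2q$, with $r=\rho(1+O(\rho^2))$. Moreover $\p_\rho\alpha=\mu=\alpha\,\p_\rho r/r$, so $\alpha=-2r$.

Extend $r$ to a positive function near $\scri$, equal to $r(|\vec x|,\vec x/|\vec x|)$ near $i^+$. Set
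\[
z=\Omega/r,\qquad\hg=z^2g,\qquad n=\hat\nabla z .
\]
Define $u$ on $\scri$ by $\p_\rho u=-1/(2r^2)$ and $u=1/(2\rho)+O(\rho)$. Then $n=\p_u$ on $\scri$. Extend $u$ and $\theta$ as constants along the null geodesics which are transversal to $\scri$ and orthogonal to the cuts $\{u={\rm const}\}$. In the coordinates $(u,z,\theta)$,
\begin{equation}\label{eq:bondi}
\hg=2\,du\,dz+q+O(z),\qquad\hat\nabla n=O(z),\qquad\hg_{uA}=O(z^2).
\end{equation}
The second relation is \eqref{eq:conf} for $(\hg,z)$, where $\hat\mu=0$ on $\scri$ because $\p_uq=0$. The third is its $zA$ component. In the flat model $z=1/|\vec X|$ and $u=X^0-|\vec X|$.

We set $C_{AB}=\p_z\hg_{AB}|_\scri$. The \emph{news} is $N=\p_u\tf\,C$. The covariant tensor $N_{AB}d\theta^Ad\theta^B$ on $\scri$ does not depend on the Bondi frame \cite{Ge}. It is also unchanged when $g$ is multiplied by a constant.

\subsection{Scaling at timelike infinity}
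Let $\delta_\lambda x=\lambda x$ and
\[
\tg_\lambda=\lambda^{-2}\delta_\lambda^*\tg,\qquad\Omega_\lambda=\lambda^{-2}\delta_\lambda^*\Omega,\qquad g_\lambda=\lambda^2\delta_\lambda^*g .
\]
This family is smooth in $\lambda\in[0,1]$, and by \eqref{eq:taylor} it differs from the flat model by $O(\lambda^2)$. Its Bondi coordinates are $\lambda\delta_\lambda^*u$, $\lambda^{-1}\delta_\lambda^*z$ and $\delta_\lambda^*\theta$. They also differ from the flat ones by $O(\lambda^2)$, locally uniformly away from $x=0$.

Let $t$ be a tensor, smooth up to $\scri$, such that $\delta_\lambda^*t=O(\lambda^2)$ with all derivatives near $\scri\cap\{\frac12\le\rho\le2\}$. Taking $\lambda\sim1/u$ gives
\begin{equation}\label{eq:decay}
\p_z^jt_{ab}|_\scri\in\cO(u^{-2+j+p-p'}),\qquad u\to+\infty,
\end{equation}
where $p$ and $p'$ count the indices $z$ and $u$ among $a,b$. In particular $C\in\cO(u^{-1})$ and $N\in\cO(u^{-2})$.

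\subsection{Regular solutions}
A variation $(\dot g,\dot\Omega)$ of $(\tg,\Omega)$ induces the variation
\begin{equation}\label{eq:h}
h=\Omega^{-2}(\dot g-2\Omega^{-1}\dot\Omega\,\tg)
\end{equation}
of $g$. A vector field $\xi$ and a function $\varphi$ act by
\begin{equation}\label{eq:act}
\dot g\mapsto\dot g+\cL_\xi\tg+2\varphi\tg,\qquad\dot\Omega\mapsto\dot\Omega+\xi\Omega+\varphi\Omega,
\end{equation}
which adds $\cL_\xi g$ to $h$. We call $h$ \emph{regular} if \eqref{eq:h} holds with $\dot g,\dot\Omega$ retarded and smooth on $\tM$.

\begin{proposition}\label{prop:reg}
For $v\in\cK$ the equation $Ph=v$ has a regular solution. Two regular solutions differ by $\cL_\xi g$, with $\xi$ retarded and smooth on $\tM$.
\end{proposition}
\begin{proof}
Consider the gauge conditions
\begin{equation}\label{eq:gc}
\tilde\nabla^b(\dot g_{ab}-\tfrac12\tg_{ab}\tr\dot g)=0,\qquad\dot R=0,
\end{equation}
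where $\dot R$ is the variation of $\tilde R$. Under \eqref{eq:act} their left hand sides change by
\[
\tilde\Box\xi_a+\widetilde{\rm Ric}_{ab}\xi^b-2\tilde\nabla_a\varphi\qquad\hbox{and}\qquad-6\tilde\Box\varphi-2\tilde R\varphi+\xi\tilde R .
\]
This is a normally hyperbolic system for $(\xi,\varphi)$, smooth on $\tM$. Starting from $(\Omega^2IG_{\rm ret}v,0)$ we can therefore impose \eqref{eq:gc} on $M$ by a retarded transformation.

Next we use the wave form of Friedrich's equations \cite{Pa}. Taking divergences in \eqref{eq:conf} and in the Bianchi identities shows that for a Ricci-flat $g$ the quantities $\tilde\Box\Omega$, $\tilde\Box\mu$, $\tilde\Box\tilde S$ and $\tilde\Box\Psi$ are polynomials in
\[
\tg,\ \tg^{-1},\ \Omega,\ \tilde\nabla\Omega,\ \mu,\ \tilde S,\ \Psi,\ \tilde R,\ \tilde\nabla\tilde R,\ \tilde\nabla^2\tilde R .
\]
These identities are differential consequences of ${\rm Ric}(g)=0$, so they can be linearized outside $\supp\,v$. We also linearize $\widetilde{\rm Ric}=2\tilde S+\frac16\tilde R\tg$. By \eqref{eq:gc} this gives $\tilde\Box\dot g=-4\dot S$ plus terms of order zero in $\dot g$.

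In the variation of $\tilde\Box$ acting on a tensor, second derivatives of $\dot g$ occur only through
\[
2\tilde\nabla^a\dot\Gamma_{cab}=\tilde\Box\dot g_{bc}+\tilde\nabla^a\tilde\nabla_b\dot g_{ac}-\tilde\nabla^a\tilde\nabla_c\dot g_{ab}.
\]
The first term has just been computed. By \eqref{eq:gc} the difference of the other two is of order zero. Hence $Z=(\dot g,\dot\Omega,\dot\mu,\dot S,\dot\Psi)$ satisfies $LZ=f$ on $M$, where $\supp f\subset\supp\,v$ and $L$ is normally hyperbolic with coefficients smooth on $\tM$. Since $M$ is a past set, $Z$ is the restriction of the retarded solution of $LZ=f$ on $\tM$. This proves existence.

The difference of two regular solutions is $\cL_\xi g$ with $\xi$ retarded on $M$. Its $\dot g$ equals $\cL_\xi\tg+2\varphi\tg$, with $\varphi=(\dot\Omega-\xi\Omega)/\Omega$. So $(\xi,\varphi)$ solves the gauge system above with a retarded source which is smooth on $\tM$, and it extends smoothly.
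\end{proof}

\begin{lemma}\label{lem:vertex}
The regular solution can be chosen with $\dot g=O(|x|^2)$ and $\dot\Omega=O(|x|^4)$. These conditions are preserved by \eqref{eq:act} if $\varphi=0$ and $\xi$ is a linear Lorentz vector field near $x=0$.
\end{lemma}
\begin{proof}
We use transformations \eqref{eq:act} supported near $i^+$. The Hessian of $\Omega$ is invertible, so we can choose $\xi(0)$ to get $d\dot\Omega(0)=0$. The linearization of the third equation in \eqref{eq:conf} then gives $\dot\Omega(0)=0$. Next choose the first and second derivatives of $\xi$ at $0$ so that $\dot g=O(|x|^2)$.

The linearizations of the other two equations now give $\p^2\dot\Omega=\dot\mu\,\eta+O(|x|^2)$ and $d\dot\mu=O(|x|)$. Hence $\dot\Omega=c\,\Omega+O(|x|^4)$. The constant $c$ is removed by $\xi=-c\,x\cdot\p_x$, $\varphi=c$. The last claim follows from \eqref{eq:taylor}.
\end{proof}

\section{Gauge fixing}\label{sec:gauge}
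\subsection{The radiation gauge}
We say that $h$ is in the \emph{radiation gauge} if $\tau=zh$ is smooth up to $\scri$ and $\tau_{ab}n^b=0$, $\tr_{\hg}\tau=0$ on $\scri$. Its \emph{radiation field} is $s_{AB}=\tau_{AB}|_\scri$.

For a vector field $\xi$ smooth up to $\scri$ we have $z^2\cL_\xi g=\cL_\xi\hg-2z^{-1}(\xi z)\hg$. This is smooth if and only if $\xi$ is tangent to $\scri$. In that case write, up to higher order terms,
\begin{equation}\label{eq:xi}
\xi=(f+za)\p_u+(Y^A+zb^A)\p_A+z(\kappa+z\phi)\p_z ,
\end{equation}
with coefficients depending on $(u,\theta)$. By \eqref{eq:bondi} the components of $z^2\cL_\xi g$ on $\scri$ are
\begin{equation}\label{eq:comp}
\begin{array}{lll}
uu:\ 0,& uA:\ \p_uY_A,& AB:\ \cL_Yq-2\kappa q,\\[1mm]
uz:\ \p_uf-\kappa,\quad& zA:\ \cD_Af+b_A,\quad& zz:\ 2a .
\end{array}
\end{equation}
The $z$-derivative of the $AB$ component on $\scri$ is
\begin{equation}\label{eq:comp2}
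f\p_uC+\cL_YC-\kappa C+\cL_bq-2\phi q .
\end{equation}

\begin{proposition}\label{prop:gauge}
Let $h$ be a regular solution of $Ph=v$. There is a vector field $\Xi$, smooth on $M\cup\scri$ and vanishing outside a compact subset of $J^-(i^+)$, such that $h+\cL_\Xi g$ is in the radiation gauge. The radiation field $s_v$ depends only on $[v]\in\mathcal V_P$, and it vanishes for $u\ll0$.
\end{proposition}
\begin{proof}
Let $\zeta=-r^{-1}\dot\Omega\,\p_z$. Then
\[
\hh=z^2(h+\cL_\zeta g)=r^{-2}\dot g+\cL_\zeta\hg
\]
is smooth up to $\scri$. We linearize \eqref{eq:conf} for $(\hg,z)$, keeping $z$ fixed. Using $\hat\nabla n=0$ we get on $\scri$
\begin{equation}\label{eq:E}
\hh_{uu}=0,\qquad\tfrac12\cL_n\hh_{ab}-\hat\nabla_{(a}(\hh_{b)c}n^c)=\dot{\hat\mu}\,\hg_{ab}.
\end{equation}
Define the coefficients in \eqref{eq:xi} by
\begin{equation}\label{eq:ode}
\begin{aligned}
Y_A&=-\int^u\hh_{uA}\,du,&\kappa&=\tfrac14q^{AB}\hh_{AB}+\tfrac12\cD_AY^A,& f&=\int^u(\kappa-\hh_{uz})\,du,\\
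b_A&=-\cD_Af-\hh_{zA},& a&=-\tfrac12\hh_{zz}.
\end{aligned}
\end{equation}
The integrals start at early times, where $\hh$ vanishes.

By \eqref{eq:comp}, all components of $\hh'=\hh+z^2\cL_\xi g$ vanish on $\scri$, except possibly $\tf\,\hh'_{AB}$. The $AB$ component of \eqref{eq:E} for $\hh'$ gives $\p_u\tf\,\hh'_{AB}=0$, so this one vanishes too. Thus $\hh'=z\tau$ with $\tau$ smooth.

Now \eqref{eq:E} reads $-n_{(a}\tau_{b)c}n^c=\dot{\hat\mu}\,\hg_{ab}$. The left hand side has rank at most two. So both sides vanish, and $\tau n=0$ on $\scri$. By \eqref{eq:comp2} we can choose $\phi$ so that $\tr\,\tau=0$ on $\scri$. We take for $\Xi$ the field $\zeta+\xi$ times a cutoff equal to one near $\scri$. Near $i^+$ we choose the cutoff of the form $\chi_0(zu)$. We obtain
\begin{equation}\label{eq:s}
s_v=\tf\big(\p_z\hh_{AB}+f\p_uC+\cL_YC-\kappa C+\cL_bq\big).
\end{equation}

Suppose that $\Xi'$ is smooth up to $\scri$ and vanishes at early times, and that $\cL_{\Xi'}g$ is in the radiation gauge. Then $\Xi'$ is tangent to $\scri$. By \eqref{eq:comp} its coefficients $Y,\kappa,f,b$ vanish, and by \eqref{eq:comp2} so does its radiation field. Together with Prop.~\ref{prop:reg} this shows that $s_v$ is independent of all choices. If $v=Ph$ with $h$ compactly supported, then $h$ is a regular solution, so $s_v=0$.
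\end{proof}

The radiation field is the restriction of $zh$ to the cuts. Hence a change of Bondi frame, or a constant rescaling of $g$, only multiplies $s_v$ and its memory by a positive function of $\theta$.

We will also use \emph{supertranslations}. For $T\in C^\infty(S^2)$ let $X_T$ be the field \eqref{eq:xi}, cut off as above, with $f=T$, $b=-\cD T$, $Y=\kappa=a=0$, and with $\phi$ chosen to make \eqref{eq:comp2} trace-free. By \eqref{eq:comp} and \eqref{eq:E}, $\cL_{X_T}g$ is in the radiation gauge. Its radiation field is
\begin{equation}\label{eq:st}
TN-2\,\tf\,\cD\cD T .
\end{equation}
We denote by $X^0_T$ the corresponding field in the flat model.

\subsection{Late times}
\begin{proposition}\label{prop:late}
For each $v\in\cK$ there is $T_v\in C^\infty(S^2)$ such that
\begin{equation}\label{eq:late}
s_v=-2\,\tf\,\cD\cD T_v+\cO(u^{-1}),\qquad u\to+\infty .
\end{equation}
In particular $s_v\in\cS$. Moreover the solution $h$ in the radiation gauge can be chosen so that
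\begin{equation}\label{eq:limit}
z_\lambda^2\,\lambda\delta_\lambda^*h\longrightarrow z_0^2\,\cL_{X^0_{T_v}}g_0\qquad(\lambda\to0)
\end{equation}
in $C^\infty$ near $H=J^-(0)\cap\{x^0=-1\}$, up to $\scri$. Here $z_\lambda=\lambda^{-1}\delta_\lambda^*z$ near $\scri$, extended positively to the interior.
\end{proposition}
\begin{proof}
Choose the regular solution as in Lemma~\ref{lem:vertex}. Then $\lambda^{-2}\delta_\lambda^*\dot g$ and $\lambda^{-2}\delta_\lambda^*\dot\Omega$ are $O(\lambda^2)$, so \eqref{eq:decay} applies to $\hh$:
\[
\hh_{uA}\in\cO(u^{-3}),\qquad\hh_{AB},\hh_{uz}\in\cO(u^{-2}),\qquad\hh_{zA},\p_z\hh_{AB}\in\cO(u^{-1}),\qquad\hh_{zz}\in\cO(1).
\]
Hence $Y=Y_\infty+\cO(u^{-2})$. Since $\tf(\hh_{AB}+\cL_Yq)=0$, the limit $Y_\infty$ is a conformal Killing field of $S^2$.

Every such field is induced by a linear Lorentz vector field acting on the generators of the cone. Adding this Lorentz field, cut off near $i^+$, to the regular solution subtracts its angular part from $Y$. By Lemma~\ref{lem:vertex} we may thus assume $Y_\infty=0$. Then \eqref{eq:ode} gives
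\[
Y,\kappa\in\cO(u^{-2}),\qquad f=T_v+\cO(u^{-1}),\qquad b=-\cD T_v+\cO(u^{-1}),\qquad a\in\cO(1),
\]
and $\phi=-\frac12\cD^A\cD_AT_v+\cO(u^{-1})$. Now \eqref{eq:late} follows from \eqref{eq:s}.

In $\lambda\delta_\lambda^*h$, the regular solution and $\zeta$ contribute $O(\lambda)$. The field $\xi$ contributes the Lie derivative of $g_\lambda$ along $\lambda^{-1}\delta_\lambda^*\xi$. Written in the rescaled Bondi coordinates, this vector field tends to $X^0_{T_v}$ by the estimates above. This proves \eqref{eq:limit}.
\end{proof}
The limit \eqref{eq:limit} also holds for $h=\cL_{X_T}g$, with $T$ in place of $T_v$.

\begin{remark}\label{rem:cont}
The construction of $s_v$ consists in solving normally hyperbolic equations on a compact causal diamond, adjusting finite jets at $i^+$, and integrating along generators. So $s_v$, and the constants in \eqref{eq:late}, depend continuously on $v$ and on $(\tg,\Omega,\Psi)$, for the $C^\infty$ topologies. Only the values of $(\tg,\Omega,\Psi)$ on $J^-(i^+)$, near $J^+(\supp\,v)$, are involved.
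\end{remark}

\subsection{Conservation of the charge}
\begin{proposition}\label{prop:flux}
Let $h_1$ be the solution of $Ph_1=v_1$ from Prop.~\ref{prop:late}. Let $h_2$ be either such a solution of $Ph_2=v_2$, or $\cL_{X_T}g$, in which case $v_2=0$. Then their radiation fields satisfy
\[
\int_M(v_1\cdot h_2-v_2\cdot h_1)=\int_\scri(s_2\cdot\p_us_1-s_1\cdot\p_us_2)\,du\,d\theta .
\]
\end{proposition}
\begin{proof}
We may assume that all fields are real. Insert $h_j=z^{-1}\tau_j$ and $g=z^{-2}\hg$ in \eqref{eq:j}. This gives $j\,d{\rm vol}_g=(\hat\jmath+z^{-1}\beta)\,d{\rm vol}_{\hg}$, where $\hat\jmath$ is \eqref{eq:j} for $(\hg,\tau_1,\tau_2)$. The vector $\beta$ is algebraic, linear in $n$ and antisymmetric in $\tau_1,\tau_2$. It is therefore a linear combination of
\[
(\tau_1\tau_2-\tau_2\tau_1)n\qquad\hbox{and}\qquad(\tr\,\tau_1)\tau_2n-(\tr\,\tau_2)\tau_1n .
\]
In the radiation gauge $\tau_jn=z\tau_j'$ with $\tau_j'$ smooth. So the current is smooth up to $\scri$.

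We compute its contraction with $n$ on $\scri$, using $\tau_jn=0$, $\tr\,\tau_j=0$ and $\hat\nabla n=0$. The term $z^{-1}\beta$ contributes nothing. The first term of \eqref{eq:j} gives $2\tau_2^{bc}n_c\tau'_{1b}=0$, and the last three vanish as well. The second gives $-s_2\cdot\p_us_1+s_1\cdot\p_us_2$.

The support of $h_1$ has compact closure in $J^-(i^+)$. Apply Stokes' formula to $M$, with the small tip above $\delta_\lambda H$ removed. The outward flux through $\scri$ converges, as $\lambda\to0$, to the right hand side of the proposition. It remains to show that the flux through $\delta_\lambda H$ tends to zero.

By homogeneity of \eqref{eq:j}, this flux equals the flux through $H$ for the metric $g_\lambda$ and the perturbations $\lambda\delta_\lambda^*h_j$. By \eqref{eq:limit} and the expression for the current, it tends to $\mathcal R(T_1,T_2)$, the flux through $H$ of $\cL_{X^0_{T_1}}g_0$ and $\cL_{X^0_{T_2}}g_0$. The form $\mathcal R$ is continuous, antisymmetric and $SO(3)$ invariant on $C^\infty(S^2,\R)$. The spaces of spherical harmonics are pairwise inequivalent, and each carries only symmetric invariant bilinear forms. Hence $\mathcal R=0$.
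\end{proof}
Together with \eqref{eq:Q}, this proves Thm.~\ref{thm:A} (1).

\section{Memory}\label{sec:mem}
\subsection{The balance law}
We write $\Delta_v=\Delta(s_v)$.
\begin{proposition}\label{prop:balance}
For $v\in\cK$ and $T\in C^\infty(S^2)$,
\begin{equation}\label{eq:balance}
\int_{S^2}\cD\cD T\cdot\Delta_v\,d\theta=\int_\scri T\,N\cdot\p_us_v\,du\,d\theta .
\end{equation}
If $N\equiv0$, then $\Delta_v=0$ for all $v$.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{prop:flux} with $h_2=\cL_{X_T}g$. The left hand side vanishes because $v$ is conserved. Inserting \eqref{eq:st} and integrating by parts in $u$ gives \eqref{eq:balance}. For the last claim take $T=\bar T_v$ and use $\Delta_v=-2\,\tf\,\cD\cD T_v$.
\end{proof}

\subsection{A computation in Minkowski spacetime}\label{sec:flat}
Let $p\in\R^2$ be stereographic coordinates on $S^2$, and set
\[
\varkappa=\tfrac12(1+|p|^2),\qquad t=\varkappa u,\qquad\ell(p)=\varkappa\,(1,\theta)=\big(\tfrac{1+|p|^2}2,\,p,\,\tfrac{1-|p|^2}2\big).
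\]
Then $\varkappa^2q=dp^2$. For $t_0>0$ let $\cU$ be the chronological future of the point $t_0(1,0,0,-1)$. This set is convex, and $-X\cdot\ell(p)>t_0$ for $X\in\cU$.

Let $N_0=N_{AB}(t)\,dp^Adp^B$ be trace-free, defined for $t>t_0$, not identically zero, and with $N_{AB}\in\cO(t^{-2})$. For a conserved test tensor $v$ supported in $\cU$ put $s_v^\flat=\varkappa s_v$ and
\[
F_v(p)=\int N_{AB}(t)\,\p_ts^\flat_{v\,AB}(t,p)\,dt .
\]
Changing variables gives
\begin{equation}\label{eq:F}
\int T\,N_0\cdot\p_us_v\,du\,d\theta=\int\varkappa\,T\,F_v\,d^2p .
\end{equation}

\begin{lemma}\label{lem:flat}
The map $v\mapsto F_v$ has infinite rank.
\end{lemma}
\begin{proof}
Let $W$ be a constant tensor with the symmetries of a Weyl tensor, and let $\varphi\in C_c^\infty(\cU)$. Let $\psi$ be the retarded solution of $-\Box\psi=\varphi$. Then $h_{ab}=W_{acbd}\p^c\p^d\psi$ is transverse and traceless, and it solves $Ph=v$ with $v_{ab}=W_{acbd}\p^c\p^d\varphi$.

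By Kirchhoff's formula $\psi$ vanishes near $i^+$, and $\psi/z$ is smooth up to $\scri$, with boundary value
\[
\psi_0=\frac1{4\pi}\int\varphi(X)\,\delta(u+X\cdot\ell_1)\,dX,\qquad\ell_1=(1,\theta).
\]
In Cartesian components $h_{ab}=zW_{acbd}\ell_1^c\ell_1^d\,\p_u^2\psi_0+O(z^2)$. The leading term is annihilated by $\ell_1$, and $\p_z=-z^{-2}\ell_1$. So $\hh=z^2h$ is smooth up to $\scri$ and $h$ is regular. On $\scri$ all components of $\hh$ vanish except possibly $\hh_{zz}$. Thus $Y=\kappa=f=b=0$, and \eqref{eq:s} gives
\[
s^\flat_{v\,AB}=\frac1{4\pi}W(\p_A\ell,\ell,\p_B\ell,\ell)\int\varphi(X)\,\delta''(t+X\cdot\ell)\,dX .
\]
Therefore
\[
F_v(p)=-\frac1{4\pi}W(\p_A\ell,\ell,\p_B\ell,\ell)\int\varphi(X)\,N'''_{AB}(-X\cdot\ell(p))\,dX .
\]

Since $N_{AB}$ is nonzero and decays, $N'''_{AB}(t_*)\ne0$ for some $t_*>t_0$. At $p=0$, the matrix $W(\p_A\ell,\ell,\p_B\ell,\ell)$ can be any trace-free symmetric matrix. Taking $\varphi$ concentrated near $(2t_*,0,0,0)$, we get $F_v(0)\neq0$.

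The factor $W(\p_A\ell,\ell,\p_B\ell,\ell)$ is a polynomial in $p$ of degree at most $4$, and the integral is $O(|p|^{-10})$. So $F_v\to0$ at infinity. The null rotations fixing $(1,0,0,-1)$ preserve $\cU$ and map $\ell(p)$ to $\ell(p+p')$. Applying them to $W$ and $\varphi$ translates $F_v$. The translates of a nonzero function which vanishes at infinity span an infinite dimensional space.
\end{proof}

\subsection{Radiating backgrounds}
\begin{theorem}\label{thm:rank}
If $N\not\equiv0$, then $v\mapsto\Delta_v$ has infinite rank.
\end{theorem}
\begin{proof}
\emph{Step 1: choice of the conformal factor.}
After a rotation, $N$ does not vanish identically on the generator $\gamma=\{p=0\}$. Fix a compact segment of $\gamma\cup\{i^+\}$ which ends at $i^+$ and has in its interior a point where $N\ne0$. Choose $u_1$ smaller than all values of $u$ on this segment.

On the segment the function $\omega=1/(2(u-u_1)r)$ is smooth and positive, and $\omega(i^+)=1$. Extend it to a positive function on $\tM$, and replace $(\tg,\Omega)$ by $(\omega^2\tg,\omega\Omega)$. This only shifts $u$ by a function of $\theta$. The new affine parameter on $\gamma$ is $\int\omega^2d\rho=1/(2(u-u_1))$, which equals the new radius $\omega r$. So now $r=\rho$ and $u=1/(2\rho)$ on the segment. The Raychaudhuri equation then gives $\widetilde{\rm Ric}(\gamma',\gamma')=0$ there.

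\emph{Step 2: the Penrose limit.}
There are no conjugate points, so the normal coordinates at $i^+$ are valid near the segment. Write them as $x^\pm=x^0\mp x^3$ and $y=(x^1,x^2)$. The segment is
\[
\{x^-=0,\ y=0,\ -1/(2t_0)\le x^+\le0\}
\]
for some $t_0>0$. The cone is parametrized by $p$ and $t=-1/(2x^+)$. Set
\[
\Phi_\eps(x^+,x^-,y)=(x^+,\eps^2x^-,\eps y),\qquad\tg_\eps=\eps^{-2}\Phi_\eps^*\tg,\qquad\Omega_\eps=\eps^{-2}\Phi_\eps^*\Omega .
\]
The map $\Phi_\eps$ is $\eps$ times a boost. Hence $(\tg_\eps,\Omega_\eps)$ describes the spacetime $(M,\eps^2g)$ in normal coordinates for a boosted frame at $i^+$. In particular the rank of its memory map does not depend on $\eps$.

We claim that $(\tg_\eps,\Omega_\eps,\Psi_\eps)$ tends to the flat model in $C^\infty$, on compact subsets of $\{-1/(2t_0)<x^+\le0\}\cap J^-(0)$. Give the indices $+,A,-$ the weights $0,1,2$. A component of $\tg$, or of its curvature, with lower indices of total weight $m$ is multiplied by $\eps^{m-2}$.

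By the Gauss lemma, $\tg_{++}$, $\p_A\tg_{++}$ and $\tg_{+A}$ vanish on the segment. So do $\Omega$ and $\p_A\Omega$. Hence $\tg_\eps$ and $\Omega_\eps$ are smooth in $\eps$ down to $\eps=0$, for $x^+\le0$.

The only curvature components which survive in the limit are the $\tilde R_{+A+B}$ on the segment. They vanish, because the Weyl tensor $\Omega\Psi$ and $\widetilde{\rm Ric}(\gamma',\gamma')$ both vanish there. So $\tg_0$ is flat. Since the coordinates are normal, $\tg_0=\eta$. Then \eqref{eq:conf} gives $\Omega_0=-\eta(x,x)$. Finally, the components of $\Psi$ have weight at least $2$, so $\Psi_\eps=O(\eps^2)$. This proves the claim.

In the coordinates $X$, the limit region $\{x^+>-1/(2t_0)\}\cap I^-(0)$ is the set $\cU$ of Subsect.~\ref{sec:flat}. For compact $\cC\subset\cU$, the flat diamond $J^+(\cC)\cap J^-(0)$ is compact in $\{x^+>-1/(2t_0)\}$. For small $\eps$ the corresponding diamond of $\tg_\eps$ lies in any given neighborhood of it. So Remark~\ref{rem:cont} applies to this family.

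On the cone $\Phi_\eps(t,p)=(t,\eps p)$. By the invariance of the news,
\[
\eps^{-2}N_\eps=\eps^{-2}\Phi_\eps^*N=N_{AB}(t,\eps p)\,dp^Adp^B\longrightarrow N_0:=N_{AB}(t,0)\,dp^Adp^B\ne0 .
\]
For $p$ in a compact set, these tensors are $O(t^{-2})$ uniformly in $\eps$.

\emph{Step 3: conclusion.}
Suppose that the memory map has finite rank $m$. By Lemma~\ref{lem:flat} there is a space $\cF$ of dimension $m+11$, consisting of $\eta$-conserved test tensors, on which $v\mapsto F_v$ is injective. Their supports lie in a convex open set $U\Subset\cU$.

By Lemma~\ref{lem:approx}, for each small $\eps$ there is a unit vector $v^{(\eps)}\in\cF$ such that $(v^{(\eps)})_\eps$ is conserved for $g_\eps$ and has zero memory. Let $s_\eps$ be its radiation field. Along a subsequence $v^{(\eps)}\to v\ne0$. By Remark~\ref{rem:cont}, $\p_us_\eps\to\p_us_v$ locally uniformly, with a uniform bound $O(u^{-2})$.

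Let $T$ be compactly supported in the variable $p$. Prop.~\ref{prop:balance} for $g_\eps$ gives
\[
\int T\,\eps^{-2}N_\eps\cdot\p_us_\eps\,du\,d\theta=0 .
\]
We pass to the limit by dominated convergence and use \eqref{eq:F}. This gives $F_v=0$, a contradiction.
\end{proof}
This proves Thm.~\ref{thm:B} (2).

\section{Hadamard states}\label{sec:states}
\subsection{Covariances at null infinity}
Let $\chi'$ be a real Schwartz function with integral one, whose Fourier transform is supported in $[-k_0,k_0]$. Let $\chi(u)=\int_{-\infty}^u\chi'$. For $s\in\cS$ set
\[
s^0=s-\chi\Delta(s),\qquad a(s)=\int\chi's^0\,du,
\]
\[
\Phi^\pm s=\big(\pi^{-1/2}|k|^{1/2}1_{\pm k>0}\,\widehat{s^0},\ \Delta(s)\pm ia(s)\big)\in\mathcal H=L^2(\R\times S^2)\oplus L^2(S^2).
\]
An integration by parts gives
\[
Q_\scri(s,s)=Q_\scri(s^0,s^0)+2i\int(\bar\Delta\cdot a-\bar a\cdot\Delta)\,d\theta=\|\Phi^+s\|^2-\|\Phi^-s\|^2 .
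\]
So $\lambda^\pm(s_1,s_2)=(\Phi^\pm s_1|\Phi^\pm s_2)$ are the covariances of a quasi-free state at $\scri$. They have the form stated in Thm.~\ref{thm:A} (2), since $\widehat{s^0}=\hat s$ for $|k|>k_0$.

\subsection{Spacetime covariances}
Let $\vartheta\in C^\infty(M)$ equal $0$ in the past of one Cauchy surface and $1$ in the future of a later one. Set $\mathcal T=[P,\vartheta]IG$. This operator preserves compactness of supports, and $\mathcal TD_2=0$.

For $v\in\cK$ we have
\[
\mathcal Tv=v+PI(\vartheta Gv-G_{\rm ret}v)\in v+\Ran_{\rm c}P .
\]
For a test vector field $w$, we have $IGKw=dX$ with $X$ space compact. Hence $\mathcal TKw=-P([d,\vartheta]X)\in\Ran_{\rm c}P$.

With $\Pi$ from Lemma~\ref{lem:proj}, define on all test tensors
\[
\phi^\pm v=\Phi^\pm s_{\Pi\mathcal Tv},\qquad\Lambda^\pm(v_1,v_2)=(\phi^\pm v_1|\phi^\pm v_2)_{\mathcal H}.
\]

\begin{theorem}\label{thm:had}
The forms $\Lambda^\pm$ are the covariances of a Hadamard state, and $\Lambda^\pm(v,v)=\lambda^\pm(s_v,s_v)$ for $v\in\cK$.
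\end{theorem}
\begin{proof}
The last claim and conditions (1)--(4) of Def.~\ref{def:had} follow from the properties of $\mathcal T$ and from Thm.~\ref{thm:A} (1). We prove (5) for $\Lambda^+$; the other sign is symmetric.

Let $v$ be a conserved, compactly supported distribution with $\WF(v)\cap\cN^+=\emptyset$. We claim that $s_v$ is defined and that $\Phi^+s_v\in\mathcal H$.

The construction in Prop.~\ref{prop:reg} uses only differential operators and retarded inverses of normally hyperbolic operators. So it applies to $v$, and by propagation of singularities $\WF(Z)\cap\cN^+=\emptyset$. Outside $\supp\,v$, the set $\WF(Z)$ lies in $\cN^-$, over null geodesics which meet $\supp\,v$. Such a geodesic is not a generator of $\scri$. It is therefore transversal to $\scri$ and does not pass through $i^+$. By compactness of $\supp\,v$, the field $Z$ is smooth near $i^+$.

It follows that the derivatives of $Z$ can be restricted to $\scri$. The restrictions are smooth for large $u$, and their wavefront sets lie in $\{k<0\}$, where $k$ is dual to $u$. Both properties are preserved by the integrals in \eqref{eq:ode}. Indeed, a new singularity of a primitive would lie in $\{k=0\}$. It would propagate along the generator to early times, where the primitive vanishes.

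The proof of \eqref{eq:late} now applies without change. So $s_v^0$ is the sum of a smooth function in $\cO(|u|^{-1})$ and a compactly supported distribution with wavefront set in $\{k<0\}$. The Fourier transform in $u$ of the latter is rapidly decreasing for $k\ge0$, with values in $C^\infty(S^2)$. The functions $\Delta(s_v)$ and $a(s_v)$ are smooth. This proves the claim.

Let $A$ be a properly supported pseudodifferential operator whose essential support does not meet $\cN^+$. The operators $\mathcal T$ and $\Pi$ create no singularities in $\cN^+$, so the claim applies to $\Pi\mathcal TAv$ for every $v\in\mathcal E'$. By the closed graph theorem, $\phi^+A$ is bounded from each space $H^{-m}_{\cC}$, with $\cC$ compact, to $\mathcal H$. Thus $\phi^+A$ is a smooth $\mathcal H$-valued function. By the Cauchy--Schwarz inequality, as in \cite{SVW},
\[
\WF(\Lambda^\pm)'\subset(\cN^\pm\cup0)\times(\cN^\pm\cup0).
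\]
These two sets are disjoint outside the zero section, so $\WF(\Lambda^+)'\subset\WF(\Lambda^+-\Lambda^-)'$. Finally, $\Lambda^+-\Lambda^-=Q(\Pi\mathcal T\cdot,\Pi\mathcal T\cdot)$ has its wavefront set in $\cN\times\cN$, by the composition rule for kernels. This proves (5).
\end{proof}

This proves Thm.~\ref{thm:A} (2). If $N\equiv0$, then $s_v^0=s_v$ by Prop.~\ref{prop:balance}. We can then omit the second component of $\Phi^\pm$, and the same proof gives Thm.~\ref{thm:B} (1).

\subsection{Non-existence of the vacuum}\label{sec:nogo}
We now prove Thm.~\ref{thm:B} (3). The Weyl algebra of $\cS$ is generated by unitaries $\cW(s)$, for real $s\in\cS$, with
\[
\cW(s)\cW(s')=e^{-\frac i2\sigma(s,s')}\cW(s+s'),\qquad\sigma(s,s')=\int(s\cdot\p_us'-s'\cdot\p_us)\,du\,d\theta .
\]
By Thm.~\ref{thm:A} (1), a state $\omega$ on it induces a state on the Weyl algebra of linearized gravity. The induced state is \emph{regular} if $c\mapsto\omega(\cW(cs_v))$ is continuous on $\R$ for all real $v\in\cK$. This is necessary for the existence of field operators.

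By Thm.~\ref{thm:rank} there is a real $v$ with $\Delta_v\ne0$. So it suffices to show that
\begin{equation}\label{eq:zero}
\omega(\cW(s))=0\qquad\hbox{whenever}\quad0<\|\Delta(s)\|^2<2\pi .
\end{equation}
Let $\Theta$ be the GNS vector of $\omega$, and write $\Delta=\Delta(s)$.

\subsubsection{Translation invariant states}
Let $s_m=s(\cdot-m)$. By dominated convergence $\sigma(s,s_m)\to\|\Delta\|^2$ as $m\to+\infty$. Let $V$ be the unitary which implements the unit translation and fixes $\Theta$. Let $E$ be the orthogonal projection on its fixed vectors.

Take Ces\`aro means in the identity
\[
\omega(\cW(s)\cW(s_m)^*)=e^{i\sigma(s,s_m)}\,\omega(\cW(s_m)^*\cW(s)).
\]
The mean ergodic theorem gives
\[
\|E\cW(s)^*\Theta\|^2=e^{i\|\Delta\|^2}\|E\cW(s)\Theta\|^2 .
\]
Both sides must vanish. Since $|\omega(\cW(s))|\le\|E\cW(s)\Theta\|$, we get \eqref{eq:zero}.

\subsubsection{States in the Fock space}
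There are $\varphi_m\in C_c^\infty(\R)$ with $0\le\varphi_m\le1$, $\varphi_m=1$ on $[-m,m]$ and $\int|k||\hat\varphi_m|^2dk\to0$. For instance, one can average $m$ widely separated dilates of a fixed bump function.

The data $s_m=\varphi_m\Delta$ have no memory, and $\lambda_0^\pm(s_m,s_m)\to0$. So for each real $c$ the operators $\cW(cs_m)$ tend strongly to $1$ in the vacuum Fock space. Hence $\omega(\cW(cs_m))\to1$, that is $\cW(cs_m)\Theta\to\Theta$. On the other hand
\[
\sigma(s,s_m)=-2\int s_m\cdot\p_us\,du\,d\theta\longrightarrow-2\|\Delta\|^2 .
\]
Therefore
\[
\omega(\cW(s))=\lim_{m\to\infty}\omega\big(\cW(cs_m)^*\cW(s)\cW(cs_m)\big)=e^{2ic\|\Delta\|^2}\omega(\cW(s))
\]
for all real $c$. This gives \eqref{eq:zero} and completes the proof of Thm.~\ref{thm:B}. \qed

\end{document}
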